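\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{problem}{Problem}[section]

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Id}{\mathbb{I}_n}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\bfe}{\mathbf{e}}
\newcommand{\eps}{\varepsilon}
\newcommand{\wP}{\widetilde P}

\title{Finitely many power densities determine rough conductivities\\ in dimension $n\ge3$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
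\maketitle

\begin{abstract}
We study the recovery of a conductivity tensor $\gamma=\tau\tilde\gamma$ ($\det\tilde\gamma=1$) from internal functionals $\nabla u_i\cdot\gamma\nabla u_j$, where $\nabla\cdot(\gamma\nabla u_i)=0$ in a domain of $\R^n$, $n\ge3$. The anisotropic structure $\tilde\gamma$ is Lipschitz, and the scalar factor $\tau$ is merely of bounded variation or of class $H^{1/2}$. Both are unknown. We prove that the power densities of almost every choice of $n+3$ boundary conditions determine $\gamma$ among all uniformly elliptic measurable tensors. Uniqueness in Calder\'on's problem fails in this class, even for isotropic tensors. The proof does not use unique continuation. It establishes a Runge property at almost every point, by comparing the number of approximate solutions with the number of dimensions on which a Carleman estimate can fail.
\end{abstract}

\section{Introduction}

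Acousto-electric imaging perturbs an electrical experiment by ultrasound in order to measure the power dissipated at each point of a body \cite{Ammari}. We model the body by a bounded Lipschitz domain $X\subset\R^n$, $n\ge3$, such that $\R^n\setminus\overline X$ is connected. Let $\Sigma(X)$ be the set of measurable, real symmetric tensors $\gamma$ with $C(\gamma)^{-1}\Id\le\gamma\le C(\gamma)\Id$ for some constant $C(\gamma)$. Boundary conditions $g_1,\dots,g_m\in H^{1/2}(\partial X)$ generate solutions $u_i\in H^1(X)$ of
\begin{equation}\label{eq:cond}
\nabla\cdot(\gamma\nabla u_i)=0\quad(X),\qquad u_i|_{\partial X}=g_i,
\end{equation}
and the data are the \emph{power densities} $H_{ij}=\nabla u_i\cdot\gamma\nabla u_j\in L^1(X)$. Monard and Bal \cite[Problem 1.1]{MB} raised the following question.

\begin{problem}\label{prob}
Which tensors in $\Sigma(X)$ are determined by their power densities, and with what stability?
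\end{problem}

After the isotropic results of \cite{CFGK,BBMT}, they showed in \cite{MB} that every $C^{1,\alpha}$ tensor can be reconstructed near each point from $2n-1$ suitable solutions. These solutions must satisfy two rank maximality conditions, one on first and one on second derivatives, and they are obtained by Runge approximation. Conditions of this type were later enforced by Whitney's projection argument \cite{AC}, by random boundary values \cite{Alberti}, and for piecewise regular coefficients \cite{CD}. These works also rely on Runge approximation, which is equivalent to unique continuation \cite{Lax}. For $n\ge3$, unique continuation holds for Lipschitz tensors \cite{GL} and for scalar $C^{1/2}$ conductivities \cite{Liu}, but fails for H\"older tensors \cite{Plis,Miller}. These results do not cover conductivities of bounded variation, whose jumps may be dense.

A second approach uses all boundary conditions at once. The integrals of the power densities then give the Dirichlet-to-Neumann map, and Chen, Jiang, Liu and Tao proved that this map determines isotropic conductivities in $W^{1,2}$ \cite{CJLT1}. On the first-order Sobolev scale this approach cannot go further. Following a bounded measurable example of OpenAI \cite{OAI}, the same authors constructed, for each $1\le p<2$, distinct isotropic conductivities in $W^{1,p}$ with the same Dirichlet-to-Neumann map \cite{CJLT2}.

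The present work proves uniqueness in Problem \ref{prob}, from finitely many solutions, for a class that contains all Lipschitz tensors and all isotropic conductivities in $BV$ or $H^{1/2}$. Internal data were introduced to improve stability. Our result shows that they also restore uniqueness: the conductivities of \cite{CJLT2}, which no boundary measurement distinguishes, are each determined by the power densities of $n+3$ solutions.

\section{Statement of the main results}

As in \cite{MB}, we write $\gamma=\tau\tilde\gamma$ with $\tau=(\det\gamma)^{1/n}$.

\begin{definition}
A tensor $\gamma\in\Sigma(X)$ belongs to $\cR(X)$ if $\tilde\gamma$ is Lipschitz and
\[
\log\tau=s_1+s_2,\qquad s_1\in H^{1/2}(X)\cap L^\infty(X),\quad s_2\in BV(X)\cap L^\infty(X).
\]
\end{definition}

No smallness is assumed, and no condition is placed on the geometry of the jumps.

\subsection{Rank maximality at almost every point}

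\paragraph{Pointwise derivatives of solutions:}
Let $[f]_{x,r}$ denote the square root of the mean of $|f|^2$ over the ball $B(x,r)$. We call $x\in X$ an \emph{$M$-regular point} if $[\gamma-\gamma(x)]^2_{x,r}\le Mr$ whenever $B(x,r)\subset X$, and \emph{regular} if this holds for some $M$. At such a point, set
\[
\cT(x):=\{Q\in M_n(\R):\ Q=Q^T,\ \operatorname{tr}(\gamma(x)Q)=0\}.
\]
If $\gamma\in\cR(X)$, almost every point is regular. Indeed, $\int_X|s_1(y)-s_1(x)|^2|y-x|^{-n-1}dy$ is finite for almost every $x$, while $s_2$ is bounded and is differentiable in the $L^1$ sense almost everywhere \cite[Theorem 3.83]{AFP}.

Solutions need not have weak second derivatives. They do, however, have a Hessian at any regular point where their gradient vanishes.

\begin{proposition}\label{prop:jets}
Let $\gamma\in\Sigma(X)$, let $x$ be $M$-regular, and let $u$ be an $H^1$ solution in $B(x,r_0)\subset X$, with $r_0\le1$. There is a vector $Du(x)$ such that
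\begin{equation}\label{eq:jet1}
[\nabla u-Du(x)]_{x,r}\le C(r/r_0)^{\sigma}[\nabla u]_{x,r_0},\qquad 0<r\le r_0.
\end{equation}
If $Du(x)=0$, there is a matrix $D^2u(x)\in\cT(x)$ such that
\begin{equation}\label{eq:jet2}
[\nabla u-D^2u(x)(\cdot-x)]_{x,r}\le C(r/r_0)^{1+\sigma}[\nabla u]_{x,r_0},\qquad 0<r\le r_0.
\end{equation}
The constants $C$ and $\sigma>0$ depend only on $n$, $C(\gamma)$ and $M$.
\end{proposition}

\paragraph{Control from the boundary:}
The following theorem takes the place of Runge approximation.

\begin{theorem}[Runge property almost everywhere]\label{thm:runge}
Let $\gamma\in\cR(X)$. For almost every $x\in X$, as $u$ ranges over the solutions in $H^1(X)$,
\[
\cJ_1(x):=\{Du(x)\}=\R^n\qquad\text{and}\qquad \cJ_2(x):=\{D^2u(x):\ Du(x)=0\}=\cT(x).
\]
\end{theorem}

\subsection{Global uniqueness}

We use a pointwise counterpart of the admissibility conditions of \cite{MB}.

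\begin{definition}\label{def:adm}
Let $\gamma\in\Sigma(X)$ and $m>n$. The tuple $(g_1,\dots,g_m)$ is \emph{admissible} if almost every $x\in X$ is regular and has the following two properties.
\begin{itemize}
\item[(i)] The vectors $Du_1(x),\dots,Du_n(x)$ form a basis of $\R^n$.
\item[(ii)] For $1\le k\le m-n$, let $v_k=u_{n+k}-\sum_{i\le n}c_{ki}u_i$, with the constants $c_{ki}$ chosen so that $Dv_k(x)=0$. If $T\in M_n(\R)$ and all the matrices $T\,D^2v_k(x)$ are symmetric, then $T\in\R\Id$.
\end{itemize}
\end{definition}

Below, primed quantities refer to a second tensor $\gamma'$ and to the same boundary conditions.

\begin{proposition}\label{prop:unique}
Let $\gamma,\gamma'\in\Sigma(X)$ and let $(g_1,\dots,g_m)$ be admissible for $\gamma$. If $H'_{ij}=H_{ij}$ for $1\le i,j\le m$, then $\gamma'=\gamma$. The same conclusion holds if the current densities agree, that is, if $\gamma'\nabla u_i'=\gamma\nabla u_i$ for $1\le i\le m$.
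\end{proposition}

Fix any Gaussian measure with full support on $H^{1/2}(\partial X)$. An example is the law of a power series with independent Gaussian coefficients whose variances are positive and decrease fast enough. Its samples are smooth. Our main result is the following.

\begin{theorem}[Global uniqueness]\label{thm:main}
Let $\gamma\in\cR(X)$, and draw $g_1,\dots,g_{n+3}$ independently from this measure. Almost surely the tuple is admissible. Consequently, almost surely, $\gamma$ is the only tensor in $\Sigma(X)$ with the power densities $\{H_{ij}\}_{1\le i,j\le n+3}$.
\end{theorem}

Since nothing is assumed about the competing tensor, a stability statement follows.

\begin{corollary}[Stability]\label{cor:stab}
Let $(g_1,\dots,g_m)$ be admissible for $\gamma$, and let $\gamma_k\in\Sigma(X)$ with $\sup_kC(\gamma_k)<\infty$. Suppose that the power densities of $\gamma_k$ for these boundary conditions converge to those of $\gamma$ in $\mathcal D'(X)$. Then $\gamma_k$ H-converges to $\gamma$ in the sense of \cite{MT}. If $(\gamma_k)$ is also bounded in $BV(X)$ or in $H^{1/2}(X)$, then $\gamma_k\to\gamma$ in $L^1(X)$.
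\end{corollary}

\begin{remark}
Push-forward by a bi-Lipschitz homeomorphism $\Psi$ is a bijection from $\Sigma(X)$ to $\Sigma(\Psi(X))$, and it transforms $H_{ij}$ as a density \cite{MB}. The uniqueness in Theorem \ref{thm:main} therefore carries over to $\Psi_\star\gamma$. Apart from this, we do not treat anisotropic structures rougher than Lipschitz. We also make no claim that the exponent $1/2$ or the number $n+3$ is optimal, and Corollary \ref{cor:stab} gives no rate.
\end{remark}

\paragraph{The method and its sources:}
Conjugate the equation by a convex Carleman weight $e^{\varphi/h}$. When $\tau=1$, the conjugated operator has on the order of $h^{1-n}$ wave packets as approximate solutions, and a Carleman estimate allows one to correct them. For rough $\tau$, we recover that estimate on a subspace of codimension $\delta h^{1-n}$, with $\delta$ arbitrarily small. Most packets can therefore still be corrected to exact solutions.

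The idea of constructing exponentially growing solutions after discarding finitely many dimensions appears, for linear weights and Calder\'on's problem, in \cite{CJLT1} and then in \cite{Liu}. The latter paper also divides the equation by a mollified conductivity, as we do. The comparison of two dimension counts is analogous to Demailly's Morse inequalities \cite{Demailly}. Our space $Y$ is a variable coefficient version of the spaces of Haberman and Tataru \cite{HT}. The wave packets go back to H\"ormander \cite[Chapter VI]{Hormander}, the codimension is bounded by Cwikel's theorem \cite{Cwikel}, and jumps are removed by the classical method of images. The use of random boundary values follows \cite{Alberti}.

\paragraph{Outline:}
Section \ref{sec:local} proves Proposition \ref{prop:jets} and reduces Theorem \ref{thm:runge} to the existence of solutions that resemble exponentials at small scales. Section \ref{sec:construction} constructs them. Section \ref{sec:global} contains the proofs of the global statements.

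\section{Local analysis}\label{sec:local}

\subsection{Proof of Proposition \ref{prop:jets}}

This is a Campanato iteration. After translating and rescaling, we may assume that $x=0$, $r_0=1$ and $[\nabla u]_{0,1}=1$. In this proof, ``harmonic'' refers to the constant tensor $\gamma(0)$. For $k=0,1,2$, let $E_k(r)$ be the minimum of $[\nabla(u-p)]_{0,r}$ over harmonic polynomials $p$ of degree at most $k$. In particular $E_0(r)=[\nabla u]_{0,r}$.

Let $u_r$ be harmonic in $B(0,r/2)$ with the boundary values of $u$. By Meyers' theorem \cite{Meyers}, for some $q>2$ the $L^q$ mean of $\nabla u$ on $B(0,r/2)$ is at most $CE_0(r)$. Since $\gamma$ is bounded and $0$ is $M$-regular, H\"older's inequality gives some $\sigma\in(0,1/4]$ with
\[
[\nabla(u-u_r)]_{0,r/2}\lesssim[(\gamma-\gamma(0))\nabla u]_{0,r/2}\lesssim r^{2\sigma}E_0(r).
\]
Interior estimates for $u_r-p$ then yield
\[
E_k(r')\lesssim(r'/r)^kE_k(r)+(r/r')^{n/2}r^{2\sigma}E_0(r),\qquad 0<r'\le r\le1.
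\]
Iterating with a small fixed ratio $r'/r$, we obtain the implication
\begin{equation}\label{eq:boot}
E_0(r)\lesssim r^t\quad\Longrightarrow\quad E_k(r)\lesssim r^{t'}\quad\text{whenever }t'\le t+2\sigma\text{ and }t'<k.
\end{equation}
The hypothesis holds for $t=-n/2$. Finitely many uses of \eqref{eq:boot} with $k=0$ give it for $t=-\sigma$, and then $E_1(r)\lesssim r^\sigma$. Summing over dyadic radii, we see that the means of $\nabla u$ converge to a vector $Du(0)$ that satisfies \eqref{eq:jet1}.

If $Du(0)=0$, the same summation shows that $E_1(r)\lesssim r^t$ implies $E_0(r)\lesssim r^t$ for $t>0$. Finitely many uses of \eqref{eq:boot} with $k=1$ give $E_0(r)\lesssim r^{1-\sigma}$, and then $E_2(r)\lesssim r^{1+\sigma}$. Hence the gradients of the optimal quadratic polynomials converge to a linear field that satisfies \eqref{eq:jet2}. \qed

\medskip
The derivatives $Du(x)$ and $D^2u(x)$ are linear and continuous in $u$, and we extend them to complex solutions. They are the limits of the means of $\nabla u(x+y)$ and of $(n+2)r^{-2}\nabla u(x+y)y^T$ over $|y|<r$. It follows that the conditions of Definition \ref{def:adm} are jointly measurable in $x$ and the boundary conditions. By using a countable dense set of solutions, it also follows that $\cJ_1(x)$ and $\cJ_2(x)$ depend measurably on $x$.

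\subsection{Proof of Theorem \ref{thm:runge}}

Let $F\subset X$ be measurable, and let $x_0\in X$ be a point all of whose neighborhoods meet $F$ in positive measure. We say that $\zeta\in\C^n$ is \emph{attained} if there are points $x_k\in F$ with $x_k\to x_0$, numbers $h_k\downarrow0$, and complex solutions $u_k\in H^1(X)$ such that
\begin{equation}\label{eq:attained}
U_k(y):=u_k(x_k+h_ky)\longrightarrow e^{\zeta\cdot y}\quad\text{in }H^1(B(0,1)).
\end{equation}
The dot product on $\C^n$ is always bilinear. The next statement is proved in Section \ref{sec:construction}.

\begin{proposition}\label{prop:exp}
Let $\gamma\in\cR(X)$. Every $\zeta\in\C^n$ with $\tilde\gamma(x_0)\zeta\cdot\zeta=0$ is a limit of positive multiples of attained vectors.
\end{proposition}

Suppose that $\cJ_1\ne\R^n$ on a set of positive measure. By Lusin's theorem, this set contains a compact set $F$ of positive measure, consisting of $M$-regular points for a fixed $M$, on which $\cJ_1$ is continuous. Take $x_0\in F$ as above and let $\zeta$ be attained. Estimate \eqref{eq:jet1} applies to $U_k$ uniformly in $k$. For each $r<1$ it gives $\limsup_k|DU_k(0)-\zeta|\lesssim r^\sigma$, so $DU_k(0)\to\zeta$. Therefore $\zeta$ lies in the complexification of $\cJ_1(x_0)$. By Proposition \ref{prop:exp}, so does every null vector of $\tilde\gamma(x_0)$. These vectors span $\C^n$, a contradiction.

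Suppose next that $\cJ_2\ne\cT$ on a set of positive measure, and choose $F$ and $x_0$ in the same way for $\cJ_2$. By the first part, we may also arrange that $|\det(Dw_1,\dots,Dw_n)|\ge c>0$ on $F$ for some fixed solutions $w_1,\dots,w_n$. Let $W_k$ be the linear combination of the functions $h_k^{-1}w_i(x_k+h_ky)$ for which $DW_k(0)=DU_k(0)$. Its coefficients are bounded. By \eqref{eq:jet1}, applied to the $w_i$ with a fixed $r_0$, we have $\nabla W_k\to\zeta$ in $L^2(B(0,1))$. Thus
\[
D(U_k-W_k)(0)=0\qquad\text{and}\qquad\nabla(U_k-W_k)\to(e^{\zeta\cdot y}-1)\zeta\quad\text{in }L^2(B(0,1)).
\]
As before, \eqref{eq:jet2} gives $D^2(U_k-W_k)(0)\to\zeta\zeta^T$. Hence the complexification of $\cJ_2(x_0)$ contains $\zeta\zeta^T$ for every null vector $\zeta$. A quadratic form that vanishes on all null vectors is a multiple of $\tilde\gamma(x_0)$. So $\cJ_2(x_0)=\cT(x_0)$, again a contradiction. \qed

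\section{Construction of exponentially growing solutions}\label{sec:construction}

\subsection{A Carleman estimate for the anisotropic structure}

\paragraph{Setting and preliminaries:}
Put $a:=\tilde\gamma$, and fix an open ball $B\supset\overline X$ centered at the origin. Extend $a$ to a Lipschitz, uniformly elliptic tensor on $\R^n$. Extend $s_1$ and $s_2$ to bounded functions in $H^{1/2}(\R^n)$ and $BV(\R^n)$ with compact support in $B$. This extends $\gamma=e^{s_1+s_2}a$ to $\R^n$.

Let $D^js_2$ be the jump part of the derivative of $s_2$. Put $\mu=|D^js_2|$, and let $\nu$ be the normal to the jump set. By Fubini's theorem, almost every unit vector $\bfe$ satisfies
\begin{equation}\label{eq:transversal}
a(x)\nu(x)\cdot\bfe\ne0\qquad\text{for $\mu$-almost every }x.
\end{equation}
Fix such an $\bfe$ and a large $\lambda$. Let $\varphi(x)=\psi(\bfe\cdot x)$, where $\psi$ is smooth, $\psi'>0$, $\psi''$ has compact support, and $\varphi=e^{\lambda\bfe\cdot x}$ on $2B$.

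The parameter $h>0$ is always small, and $\ell:=h^{1/2}$. Implicit constants may depend on $\gamma$ and $\varphi$. They do not depend on $h$, or on the parameters $\delta,\eta,\eps$ introduced below. We write $(\cdot,\cdot)$ and $\|\cdot\|$ for the Hermitian product and the norm of $L^2(\R^n)$. Put $\cD v=(v,h\nabla v)$ and $\|v\|_1=\|\cD v\|$, and let $\|\cdot\|_{-1}$ be the dual norm. In Fourier multipliers, $D=-i\nabla$. Define
\[
(P_\gamma v,w):=h^2\int\gamma\nabla(e^{\varphi/h}v)\cdot\nabla(e^{-\varphi/h}\bar w)
=\int\gamma(h\nabla v+v\nabla\varphi)\cdot(h\nabla\bar w-\bar w\nabla\varphi).
\]
Taking $v=w$ and real parts gives
\begin{equation}\label{eq:garding}
\|w\|_1\lesssim\|P_\gamma^*w\|_{-1}+\|w\|.
\end{equation}
We abbreviate $P:=P_a$. Its symbol is
\[
p(x,\xi)=-a(\nabla\varphi+i\xi)\cdot(\nabla\varphi+i\xi)=a\xi\cdot\xi-a\nabla\varphi\cdot\nabla\varphi-2i\,a\nabla\varphi\cdot\xi .
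\]
The set $\cC_x=\{\xi:p(x,\xi)=0\}$ is an ellipsoid of dimension $n-2$, along which the real and imaginary parts of $p(x,\cdot)$ vanish transversally. Uniformly in $x$, we therefore have, for some $R_0\ge1$,
\begin{equation}\label{eq:symbol}
|\{\xi:|p(x,\xi)|<t\}|\lesssim t^2\quad(t\le1),\qquad |p(x,\xi)|\gtrsim\langle\xi\rangle^2\quad(|\xi|\ge R_0).
\end{equation}
For $\lambda$ large, the classical Carleman estimate holds (a proof is recalled in Appendix \ref{app:carleman}):
\begin{equation}\label{eq:carleman}
\ell\|w\|\lesssim\|P^*w\|,\qquad w\in C_c^\infty(2B).
\end{equation}

\paragraph{The space $Y$:}
Choose a real $\chi\in C_c^\infty((-1,1)^n)$ such that the functions $\chi_q=\chi((\cdot-q)/\ell)$, $q\in\ell\mathbb Z^n$, satisfy $\sum_q\chi_q^2=1$. Put $p_q=p(q,\cdot)$ and $m_q=|p_q|+\ell$. Let $Y$ be the space $H^1(\R^n)$ with the Hilbert norm
\[
\|v\|_Y^2:=\sum_q\|m_q(hD)^{1/2}\chi_qv\|^2.
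\]
Since $\ell\langle\xi\rangle^2\lesssim m_q\lesssim\langle\xi\rangle^2\lesssim1+m_q$, we have
\begin{equation}\label{eq:Y}
\ell^{1/2}\|v\|_1\lesssim\|v\|_Y\lesssim\|v\|_1\lesssim\|v\|+\|v\|_Y .
\end{equation}

\begin{lemma}\label{lem:Y}
For $w\in H^1(\R^n)$,
\begin{equation}\label{eq:Ylocal}
\|w\|_Y\lesssim\|P^*w\|_{Y^*}+\ell^{1/2}\|w\|,
\end{equation}
and the same holds with $P$ in place of $P^*$. If $w\in H^1_0(B)$, extended by zero, then $\|w\|_Y\lesssim\|P^*w\|_{Y^*}$.
\end{lemma}

\begin{proof}
If $\chi_q\chi_{q'}\not\equiv0$, then $m_{q'}(\xi+\ell z)\lesssim\langle z\rangle^2m_q(\xi)$. On the Fourier side, multiplication by $\chi_q\chi_{q'}$ averages the translations by $\ell z$ against a rapidly decreasing function of $z$. By bounded overlap,
\[
\Big\|\sum_q\chi_qv_q\Big\|_Y^2\lesssim\sum_q\|m_q(hD)^{1/2}v_q\|^2 .
\]
Take $v_q=(\bar p_q/|p_q|)(hD)\chi_qw$ and $v=\sum_q\chi_qv_q$, so that $\|v\|_Y\lesssim\|w\|_Y$. On the support of $\chi_q$, the coefficients of $P$ vary by $O(\ell)$, and $h\nabla\chi_q=O(\ell)$. Hence
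\[
(Pv,w)=\sum_q(p_q(hD)v_q,\chi_qw)+O(\ell)\|w\|_1^2=\|w\|_Y^2+O(\ell)\|w\|_1^2 .
\]
Together with the last inequality in \eqref{eq:Y}, this proves \eqref{eq:Ylocal}. Replacing $\varphi$ by $-\varphi$ exchanges $P$ and $P^*$ and leaves $Y$ unchanged.

Now let $w\in H^1_0(B)$. By \eqref{eq:carleman} and duality, there is $v\in L^2(2B)$, of norm $O(\ell^{-1})\|w\|$, with $Pv=w$ in $2B$. Since $a$ is Lipschitz, $v\in H^1_{\rm loc}(2B)$. By Caccioppoli's inequality, $\cD v$ obeys the same bound on compact subsets. Multiplying $v$ by a fixed cutoff equal to one near $\overline B$, we obtain $\tilde v\in H^1(\R^n)$ with
\[
P\tilde v=w\ \text{ in }B,\qquad \|P\tilde v\|+\ell\|\tilde v\|\lesssim\|w\|.
\]
By \eqref{eq:Ylocal} for $P$ and by \eqref{eq:Y}, $\|\tilde v\|_Y\lesssim\ell^{-1/2}\|w\|$. Therefore $\|w\|^2=(\tilde v,P^*w)\lesssim\ell^{-1/2}\|w\|\,\|P^*w\|_{Y^*}$. This bounds the last term of \eqref{eq:Ylocal}.
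\end{proof}

\subsection{Removing the scalar factor}

We now transform $P_\gamma$ into $P$, up to an error whose coefficient is small in $L^2$. It is essential that the bounds in (i) below do not depend on $\delta$.

\begin{lemma}\label{lem:reduction}
For each $\delta\in(0,1/4)$ there is a compact set $Z\subset B$ with $|Z|\lesssim\delta$ such that, for all sufficiently small $h$, there are invertible operators $U,V$ and a function $b$ with the following properties.
\begin{itemize}
\item[(i)] $U^{\pm1}$ and $V^{\pm1}$ have norms $O(1)$ with respect to both $\|\cdot\|$ and $\|\cdot\|_1$. The operators $V^{\pm1}$ preserve $H^1_0(B)$, and $Uv=v$ if $v$ vanishes on $Z$.
\item[(ii)] $0\le b\lesssim1$ and $\|b\|^2\lesssim\delta h$.
\item[(iii)] For all $v,w\in H^1(\R^n)$,
\[
|(P_\gamma Uv,Vw)-(Pv,w)|\le\|b^{1/2}\cD v\|\,\|b^{1/2}\cD w\|.
\]
\end{itemize}
\end{lemma}

\begin{proof}
\emph{Step 1. A model for the jumps.}
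The measure $D^js_2$ is a density times surface measure on a rectifiable set \cite[Theorems 3.77 and 3.78]{AFP}. By differentiation of measures, for $\mu$-almost every $x_*$ there are a $C^1$ hypersurface $S\ni x_*$, with unit normal $\nu_S$, and a number $j$ with $0<|j|\le2\|s_2\|_\infty$, such that
\begin{equation}\label{eq:blowup}
\big|D^js_2-j\,\nu_S\,\mathcal H^{n-1}|_S\big|\big(\overline B(x_*,r)\big)=o(r^{n-1}),\qquad r\to0.
\end{equation}
Put $\nu=\nu_S(x_*)$ and $N=a(x_*)\nu/(a(x_*)\nu\cdot\nu)$. By \eqref{eq:transversal}, we can orient $S$ so that $N\cdot\bfe>0$. Write $x=x_*+y+tN$ with $y\perp\nu$. Near $x_*$, the surface $S$ is a graph $t=G(y)$ with $G(0)=0$ and $\nabla G(0)=0$. Set
\[
\rho(x)=t-G(y),\qquad \iota(x)=x-2\rho(x)N .
\]
The map $\iota$ preserves $y$ and changes the sign of $\rho$. It is a volume-preserving $C^1$ involution.

Choose $\omega>0$ with $\omega\le c\delta$, for a small fixed $c$, and
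\begin{equation}\label{eq:omega}
\omega^2\le\delta\,|j|\,N\cdot\bfe .
\end{equation}
For all small $r$, the following hold:
\begin{itemize}
\item the set $Z_*=\{|y|\le(1-\delta)r,\ |\rho|\le\omega r\}$ lies in $B(x_*,r)\Subset B$;
\item $|\nabla\rho-\nu|+|a-a(x_*)|\le\omega$ on this ball;
\item the left side of \eqref{eq:blowup} is at most $\delta|j|r^{n-1}$, and $|j|r^{n-1}\lesssim\mu(\overline B(x_*,r))$.
\end{itemize}
By the Vitali--Besicovitch theorem, finitely many disjoint closed balls of this kind carry all but $\delta$ of the mass of $\mu$. Let $Z$ be the union of the corresponding sets $Z_*$. Then $|Z|\lesssim\delta$ and $\sum|j|r^{n-1}\lesssim1$. On each piece of $Z$, the symbols $j,N,\omega,r,\rho,\iota$ refer to that piece. Off $Z$, we let $\iota$ be the identity.

On each piece, choose a Lipschitz function $\beta$ of $(y,|\rho|)$ with values in $[0,1]$, vanishing outside $Z_*$, and equal to one where $\rho=0$ and $|y|\le(1-2\delta)r$. Define
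\[
s_0=j\beta\,\mathbf 1_{\{\rho>0\}}\qquad\text{and}\qquad\kappa=\tanh(j\beta/2)\qquad\text{on }Z,
\]
and extend both by zero. The function $\kappa$ is Lipschitz, $\kappa\circ\iota=\kappa$, and $1-|\kappa|\gtrsim1$. In each ball, the part of $S$ where $\beta\ne1$ has area $O(\delta r^{n-1})$. Consequently
\begin{equation}\label{eq:smalljump}
|D^j(s_2-s_0)|(\R^n)\lesssim\delta,\qquad\|s_0\|_\infty\lesssim1 .
\end{equation}

\emph{Step 2. The method of images.}
Let $Z^\pm=Z\cap\{\pm\rho>0\}$. Let $\pi_\pm$ equal $\iota$ on $Z^\mp$ and the identity elsewhere, so that $\pi_\pm$ folds $Z$ onto its $\pm$ side. Define
\[
\mathsf Uu=u+\kappa\,u\circ\pi_-,\qquad \mathsf Vz=\frac{z-\kappa\,z\circ\pi_+}{1+\kappa}.
\]
These operators preserve $H^1_{\rm loc}$, as do their inverses
\[
\mathsf U^{-1}u=u-\frac{\kappa}{1+\kappa}\,u\circ\pi_-,\qquad
\mathsf V^{-1}z=(1+\kappa)\Big(z+\frac{\kappa}{1-\kappa}\,z\circ\pi_+\Big).
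\]
Put $U=e^{-\varphi/h}\mathsf Ue^{\varphi/h}$ and $V_0=e^{\varphi/h}\mathsf Ve^{-\varphi/h}$. Since $\psi'$ is bounded below,
\begin{equation}\label{eq:layer}
\varphi\circ\iota-\varphi\le-c\,(N\cdot\bfe)\,\rho\qquad\text{on }Z^+ .
\end{equation}
The factors $e^{(\varphi\circ\pi_--\varphi)/h}$ and $e^{(\varphi-\varphi\circ\pi_+)/h}$ in the reflected terms are therefore at most one. Once $h\|\nabla\kappa\|_\infty\le1$, each $A\in\{U^{\pm1},V_0^{\pm1}\}$ satisfies
\begin{equation}\label{eq:pointwise}
|Av|\lesssim|v|+|v|\circ\iota,\qquad|\cD Av|\lesssim|\cD v|+|\cD v|\circ\iota=:|\cD v|^\sharp .
\end{equation}

Let $u=e^{\varphi/h}v$ and $z=e^{-\varphi/h}\bar w$. On $Z^+$ we have $e^{s_0}=(1+\kappa)/(1-\kappa)$. Up to terms that contain $\nabla\kappa$, it follows that
\begin{align*}
\int e^{s_0}a\nabla\mathsf Uu\cdot\nabla\mathsf Vz-\int a\nabla u\cdot\nabla z
&=\int_{Z^+}\kappa\,a\nabla(u\circ\iota)\cdot\nabla z-\int_{Z^-}\kappa\,a\nabla u\cdot\nabla(z\circ\iota)\\
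&=\int_{Z^+}\kappa\,\big((\nabla u)\circ\iota\big)\cdot\big(\iota'a-(a\circ\iota)\iota'^T\big)\nabla z .
\end{align*}
Here we changed variables by $\iota$ in the second integral, and $\iota'=\Id-2N(\nabla\rho)^T$ satisfies $\iota'\circ\iota=\iota'$. By the choice of $N$, the matrix $(\Id-2N\nu^T)a(x_*)$ is symmetric. Hence $\iota'a-(a\circ\iota)\iota'^T=O(\omega)$. After multiplication by $h^2$, each term containing $\nabla\kappa$ has a spare factor $h$. Using \eqref{eq:layer}, we obtain
\begin{equation}\label{eq:b1}
|(P_{e^{s_0}a}Uv,V_0w)-(Pv,w)|\lesssim\int b_1|\cD v|^\sharp|\cD w|^\sharp,
\end{equation}
where
\[
b_1=\mathbf 1_Z\big(\omega e^{-c(N\cdot\bfe)|\rho|/h}+h\|\nabla\kappa\|_\infty\big).
\]
By \eqref{eq:omega}, for $h$ small,
\[
\|b_1\|^2\lesssim h\sum\frac{\omega^2r^{n-1}}{N\cdot\bfe}+h^2\|\nabla\kappa\|_\infty^2\lesssim\delta h .
\]

\emph{Step 3. Division by the remainder.}
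Let $f=s_1+(s_2-s_0)$, so that $\gamma=e^fe^{s_0}a$. We claim that
\begin{equation}\label{eq:translation}
\limsup_{y\to0}|y|^{-1}\|f(\cdot+y)-f\|^2\lesssim\delta .
\end{equation}
The contribution of $s_1$ tends to zero, by Plancherel's theorem and dominated convergence. For a function $k\in BV(\R)$ and $t>0$, we have $|k(x+t)-k(x)|\le|k'|([x,x+t])$ almost everywhere. Fubini's theorem then gives
\[
\frac1t\int|k(x+t)-k(x)|^2dx\le\int\min\big(2\|k\|_\infty,\,|k'|([x-t,x+t])\big)\,d|k'|(x).
\]
The right side is at most $2\|k\|_\infty|k'|(\R)$. Only the atoms of $|k'|$ contribute to its limit as $t\to0$, so this limit is at most $2\|k\|_\infty|D^jk|(\R)$. Apply this to $s_2-s_0$ on lines parallel to the coordinate axes. The slicing theorems \cite[Theorems 3.103 and 3.108]{AFP}, dominated convergence and \eqref{eq:smalljump} yield \eqref{eq:translation}.

Let $f_h$ be a standard mollification of $f$ at scale $h$, and put $b_2=|f-f_h|+h|\nabla f_h|$. Then $b_2\lesssim1$, and \eqref{eq:translation} gives $\|b_2\|^2\lesssim\delta h$ for small $h$. Set $V=e^{-f_h}V_0$. By the product rule and \eqref{eq:pointwise},
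\begin{equation}\label{eq:b2}
|(P_\gamma Uv,Vw)-(P_{e^{s_0}a}Uv,V_0w)|\lesssim\int b_2|\cD v|^\sharp|\cD w|^\sharp .
\end{equation}
Take $b=C(b_1+b_2+b_2\circ\iota)$. Since $\iota$ preserves volume and $b_1\circ\iota=b_1$, property (iii) follows from \eqref{eq:b1}, \eqref{eq:b2} and the Cauchy--Schwarz inequality. Property (ii) follows from the bounds on $b_1$ and $b_2$, and (i) from \eqref{eq:pointwise} and the definitions.
\end{proof}

\subsection{A Carleman estimate on a subspace of small codimension}

Write $\wP:=V^*P_\gamma U=P+E$ and $K:=b^{1/2}\cD$. By Lemma \ref{lem:reduction}(iii), $E=K^*\Gamma K$ for a contraction $\Gamma$ of $L^2(\R^n;\C^{n+1})$. By Lemma \ref{lem:reduction}(i), estimate \eqref{eq:garding} also holds for $\wP^*$.

Fix $\theta\in C_c^\infty(B(0,2))$ with $0\le\theta\le1$ and $\theta=1$ on $B(0,1)$. For $R\ge2R_0$, define the self-adjoint low frequency cutoff
\[
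\Lambda:=\sum_q\chi_q\,\theta(hD/R)\,\chi_q .
\]
Uniformly in $R$,
\begin{equation}\label{eq:Lambda}
\|(1-\Lambda)v\|_1+R\|(1-\Lambda)v\|\lesssim\|v\|_Y,\qquad\|[\Lambda,P^*]v\|_{-1}\lesssim\ell\|v\|_1 .
\end{equation}
The first bound follows from \eqref{eq:symbol}. For the second, the kernel of $\Lambda$ is that of $\theta(hD/R)$ multiplied by $\sum_q\chi_q(x)\chi_q(y)$, a bounded function with gradient $O(1/\ell)$. By Schur's test, $\Lambda$ commutes on $L^2$ with $h\nabla$ and with the Lipschitz coefficients of $P^*$, up to errors $O(\ell)$.

\begin{proposition}\label{prop:codim}
One can fix $R$ and $\eta_0>0$ so that the following holds for $0<\eta\le\eta_0$, $\delta\in(0,1/4)$ and all sufficiently small $h$. There are a closed subspace $\cW\subset H^1_0(B)$ and a splitting $E=E_1+E_2$ such that
\[
\operatorname{codim}\cW+\operatorname{rank}E_2\lesssim\eta^{-4}\delta h^{1-n},
\]
and, for all $w\in\cW$ and $v\in Y$,
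\begin{equation}\label{eq:main}
\|w\|_Y\lesssim\|\wP^*w\|_{Y^*},\qquad|(E_1v,w)|\lesssim\big(\eta\|v\|_Y+\|(1-\Lambda)v\|_1\big)\|w\|_Y .
\end{equation}
\end{proposition}

\begin{proof}
\emph{Step 1. Counting singular values.}
Cwikel's theorem \cite{Cwikel}, with exponent $4$, states that $f(x)k(D)$ has at most $C_n\eta^{-4}\|f\|^4_{L^4}\|k\|^4_{L^{4,\infty}}$ singular values larger than $\eta$. The operator $K\Lambda:Y\to L^2$ is the composition of three maps. The first is the isometry $v\mapsto(m_q(hD)^{1/2}\chi_qv)_q$. The second is the direct sum of the operators
\[
b^{1/2}\,\mathbf 1_{\operatorname{supp}\chi_q}\,k_q(hD),\qquad k_q(\xi)=(1,i\xi)\,\theta(\xi/R)\,m_q(\xi)^{-1/2}.
\]
The third multiplies by $\chi_q$ and $h\nabla\chi_q$ and sums over $q$, and is bounded. By \eqref{eq:symbol}, $\|k_q(h\,\cdot)\|_{L^{4,\infty}}^4\le C_Rh^{-n}$. Counting functions of singular values add over direct sums, so
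\[
K\Lambda=K_1+K_2,\qquad\|K_1\|_{Y\to L^2}\le\eta,\qquad\operatorname{rank}K_2\le C_R\eta^{-4}h^{-n}\|b\|^2\le C_R'\eta^{-4}\delta h^{1-n}.
\]
Define
\begin{gather*}
\cW=\{w\in H^1_0(B):\ K_2w=0,\ K_2^*\Gamma^*Kw=0\},\\
E_1=K^*\Gamma\big(K_1+K(1-\Lambda)\big),\qquad E_2=K^*\Gamma K_2 .
\end{gather*}
The codimension and the rank are as claimed once $R$ is fixed. In the rest of the proof, the constants do not depend on $R$. For $w\in\cW$ we have $Kw=K_1w+K(1-\Lambda)w$, so $\|Kw\|\lesssim\|w\|_Y$ by \eqref{eq:Lambda}. This proves the second estimate in \eqref{eq:main}. Moreover, $\Lambda E^*w=K_1^*\Gamma^*Kw$ and $E^*\Lambda w=K^*\Gamma^*K_1w$, so that
\begin{equation}\label{eq:low}
\|\Lambda E^*w\|_{Y^*}+\|E^*\Lambda w\|_{-1}\lesssim\eta\|w\|_Y .
\end{equation}

\emph{Step 2. High frequencies.}
The error $E$ is not small at high frequencies, and there we use ellipticity. Let $w\in\cW$ and $w_1=(1-\Lambda)w$. Then
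\[
\wP^*w_1=(1-\Lambda)\wP^*w+[\Lambda,P^*]w+\Lambda E^*w-E^*\Lambda w .
\]
Apply \eqref{eq:garding} for $\wP^*$ to $w_1$, and use \eqref{eq:Y}, \eqref{eq:Lambda} and \eqref{eq:low}. This gives
\[
\|w_1\|_1\lesssim\|\wP^*w\|_{Y^*}+(\ell^{1/2}+\eta+R^{-1})\|w\|_Y .
\]
By duality from \eqref{eq:Lambda}, $\|(1-\Lambda)f\|_{Y^*}\lesssim\|f\|_{-1}$. Writing $E^*w=\Lambda E^*w+(1-\Lambda)(E^*\Lambda w+E^*w_1)$, we get $\|E^*w\|_{Y^*}\lesssim\eta\|w\|_Y+\|w_1\|_1$. Lemma \ref{lem:Y} now yields
\[
\|w\|_Y\lesssim\|\wP^*w\|_{Y^*}+\|E^*w\|_{Y^*}\lesssim\|\wP^*w\|_{Y^*}+(\ell^{1/2}+\eta+R^{-1})\|w\|_Y .
\]
The last term is absorbed when $R$ is large and $\eta_0$ and $h$ are small.
\end{proof}

\subsection{Proof of Proposition \ref{prop:exp}}

We show that $\zeta=\nabla\varphi(x_0)+i\xi_0$ is attained for every $\xi_0\in\cC_{x_0}$. Up to positive factors, these are all the null vectors of $a(x_0)$ whose real part has direction $\bfe$. Since almost every $\bfe$ satisfies \eqref{eq:transversal}, this proves the proposition.

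Fix a small $\eps>0$ and take $\eta=\eps$. We shall choose $\delta$ after $\eps$, and $h$ last. By the theorems of Rademacher, Lebesgue and Egorov, there is a compact set $F'\subset F\cap B(x_0,\eps)$ of positive measure with two properties. First, $a$ is differentiable at the points of $F'$, with a uniform remainder. Second, $|F\cap B(x,r)|\ge\frac12|B(x,r)|$ for all $x\in F'$ and all $r$ below a fixed threshold.

\paragraph{Step 1. Wave packets:}
For $x\in F'$ and $\xi\in\cC_x$, put
\[
\alpha=\partial_\xi p(x,\xi)=2a\xi-2ia\nabla\varphi,\qquad\beta=\partial_xp(x,\xi)=-i(\nabla^2\varphi)\alpha+O(|\nabla\varphi|^2),
\]
where the last constant depends only on $a$. We have $\nabla^2\varphi=\lambda|\nabla\varphi|\bfe\bfe^T$ and $|\alpha\cdot\bfe|\ge2|\nabla\varphi|\,a\bfe\cdot\bfe$. For $\lambda$ large, it follows that $\operatorname{Re}(\bar\alpha\cdot i\beta)\ge|\nabla\varphi|^3$. Lemma \ref{lem:gauss} provides a complex symmetric matrix $A$ with $A\alpha=i\beta$, $|A|\lesssim1$ and $\operatorname{Re}A\gtrsim\Id$. The Gaussian $G(z)=e^{-Az\cdot z/2}$ then solves $(\alpha\cdot D_z+\beta\cdot z)G=0$. Define the packet $v=v_{x,\xi}$ by
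\[
v(x+\ell z)=\ell^{-n/2}e^{i\xi\cdot z/\ell}\,\theta(\eps z)\,G(z).
\]
On the amplitude $\theta(\eps z)G(z)$, the operator $P$ acts as $\ell(\alpha\cdot D_z+\beta\cdot z)+o(\ell)$. Indeed, $p(x,\xi)=0$, and the terms in which a derivative falls on $a$ or $\nabla\varphi$ are $O(h)$. The derivative of the cutoff contributes $O(\eps\ell)$. For small $h$, uniformly in $(x,\xi)$, we therefore have
\begin{equation}\label{eq:packet}
\|Pv\|\lesssim\eps\ell,\qquad\|v\|_Y\lesssim\ell^{1/2},\qquad\|(1-\Lambda)v\|_1\le\eps\ell^{1/2}.
\end{equation}
The second bound follows from the first and \eqref{eq:Ylocal}. The third holds because $|\xi|\le R/2$ and the semiclassical Fourier transform of each $\chi_qv$ decreases rapidly away from $\xi$ on the scale $\ell$.

\paragraph{Step 2. Counting the packets:}
Take $\delta$ so small that $|Z|\le|F'|/4$. For small $h$, the points of $F'$ at distance more than $2\ell/\eps$ from $Z$ have measure at least $|F'|/2$. Choose among them a maximal $(4\ell/\eps)$-separated set of centers. There are $\gtrsim|F'|(\eps/\ell)^n$ of them. For each center $x$, the ellipsoid $\cC_x$ contains $\gtrsim(\eps/\ell)^{n-2}$ points that are $\ell$-separated and within $O(\eps)$ of $\xi_0$. This gives packets $v_k=v_{x_k,\xi_k}$, $1\le k\le J$, all vanishing on $Z$, with
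\begin{equation}\label{eq:number}
J\ge c_\eps h^{1-n},\qquad c_\eps>0\text{ independent of $\delta$ and $h$}.
\end{equation}
Packets with different centers have disjoint supports. For packets with the same center, $(\cD v_k,\cD v_l)$ decreases rapidly in $|\xi_k-\xi_l|/\ell$. By Schur's test, the map $Sc=\sum_kc_kv_k$ satisfies $\|Sc\|_1\lesssim|c|$ for $c\in\C^J$.

\paragraph{Step 3. Correction to an exact solution:}
By \eqref{eq:Y}, \eqref{eq:main} and \eqref{eq:packet},
\[
|((P+E_1)v_k,w)|\lesssim\eps\ell^{1/2}\|w\|_Y\lesssim\eps\ell^{1/2}\|\wP^*w\|_{Y^*},\qquad w\in\cW .
\]
The Hahn--Banach theorem gives $z_k\in Y$ such that $(\wP z_k,w)=((P+E_1)v_k,w)$ for all $w\in\cW$, and
\[
\|z_k\|_1\lesssim\ell^{-1/2}\|z_k\|_Y\lesssim\eps .
\]
Put $S'c=\sum_kc_kz_k$. For $w\in\cW$ we have $(\wP(S-S')c,w)=(E_2Sc,w)$. Hence the subspace
\[
\mathcal Z=\{c\in\C^J:\ (\wP(S-S')c,w)=0\ \text{ for all }w\in H^1_0(B)\}
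\]
has codimension $d\le\operatorname{rank}E_2+\operatorname{codim}\cW\lesssim\eps^{-4}\delta h^{1-n}$. By \eqref{eq:number}, we can fix $\delta$ so small that $d\le\eps^2J$ for all small $h$.

Let $\Pi$ be the orthogonal projection onto $\mathcal Z$, and let $(e_k)$ be the standard basis of $\C^J$. With Hilbert--Schmidt norms taken relative to $\|\cdot\|_1$,
\[
\sum_{k=1}^J\|(S-S')\Pi e_k-v_k\|_1^2\le2\|S(1-\Pi)\|_{HS}^2+2\|S'\|_{HS}^2\lesssim d+\eps^2J\lesssim\eps^2J .
\]
So some term of the sum is $O(\eps^2)$. Fix such a $k$ and put $v=U(S-S')\Pi e_k$. Since $Uv_k=v_k$, we have $\|v-v_k\|_1\lesssim\eps$. Since $V$ maps $H^1_0(B)$ onto itself, $u=e^{\varphi/h}v$ solves $\nabla\cdot(\gamma\nabla u)=0$ in $B$, and in particular in $X$.

\paragraph{Completion of the argument:}
We have $\int[\cD(v-v_k)]_{x,h}^2\,dx=\|v-v_k\|_1^2\lesssim\eps^2$ and $|F\cap B(x_k,\ell)|\gtrsim\ell^n$. There is therefore a point $x\in F\cap B(x_k,\ell)$ with
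\[
[\cD(v-v_k)]_{x,h}\lesssim\eps\ell^{-n/2}\lesssim\eps|v_k(x)| .
\]
On the other hand, by the definition of the packets,
\[
\frac{(e^{\varphi/h}v_k)(x+hy)}{(e^{\varphi/h}v_k)(x)}=e^{(\nabla\varphi(x_k)+i\xi_k)\cdot y}+O(\ell)=e^{\zeta\cdot y}+O(\eps)\quad\text{in }C^1(\overline B(0,1)).
\]
Thus a constant multiple of $u(x+h\,\cdot)$ is within $O(\eps)$ of $e^{\zeta\cdot y}$ in $H^1(B(0,1))$. Here $|x-x_0|\le2\eps$, and $h$ is as small as we wish. Letting $\eps\to0$ gives \eqref{eq:attained}. \qed

\section{Global questions}\label{sec:global}

\subsection{Proof of Proposition \ref{prop:unique}}

\paragraph{The transition matrix:}
Suppose that the power densities agree. At almost every point and for every $c\in\R^m$, the vectors $\gamma^{1/2}\sum c_i\nabla u_i$ and $\gamma'^{1/2}\sum c_i\nabla u_i'$ have the same length. Since the $\nabla u_i$ span $\R^n$, there is a measurable matrix field $T$ with
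\begin{equation}\label{eq:T}
\nabla u_i'=T\nabla u_i\qquad(1\le i\le m),
\end{equation}
and $T^T\gamma'T=\gamma$. In particular $T$ is bounded. If instead the current densities agree, \eqref{eq:T} holds with $T=\gamma'^{-1}\gamma$. In both cases it suffices to prove that $T=\Id$.

\paragraph{The matrix $T$ is scalar:}
Let $x$ be a Lebesgue point of $T$ at which the conditions of Definition \ref{def:adm} hold. The functions $v_k$ are combinations of the $u_i$ with constant coefficients, so $T\nabla v_k$ is a gradient. By \eqref{eq:jet2}, as $r\to0$,
\[
r^{-1}(T\nabla v_k)(x+ry)\longrightarrow T(x)D^2v_k(x)\,y\qquad\text{in }L^1(B(0,1)).
\]
The limit is curl-free, which means that $T(x)D^2v_k(x)$ is symmetric. By admissibility, $T=t\,\Id$ almost everywhere, for some measurable function $t$.

\paragraph{The scalar equals one:}
Let $w=u_1'-u_1\in H^1_0(X)$, so that $\nabla w=(t-1)\nabla u_1$. Extend $w$ by zero, extend $u_1$ to a function in $H^1(\R^n)$, and put $\Phi(s)=s^2/(1+s^2)$. In the sense of distributions on $\R^n$,
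\[
d\big(\Phi(w)\,du_1\big)=\Phi'(w)\,dw\wedge du_1=0 .
\]
Hence $\Phi(w)\nabla u_1=\nabla f$ for some $f\in H^1_{\rm loc}(\R^n)$. This function is constant on the connected set $\R^n\setminus\overline X$, so we may take $f\in H^1_0(X)$. Testing the equation for $u_1$ with $f$ gives
\[
\int_X\Phi(w)\,\gamma\nabla u_1\cdot\nabla u_1=0 .
\]
Since $\nabla u_1\ne0$ almost everywhere, we get $w=0$, and then $t=1$. \qed

\subsection{Proofs of Theorem \ref{thm:main} and Corollary \ref{cor:stab}}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Fix a point $x$ at which Theorem \ref{thm:runge} holds. Choose solutions $w_1,\dots,w_n$ whose gradients at $x$ form the standard basis. For a solution $u$ with boundary value $g$, put
\[
Q(u)=D^2\Big(u-\sum_i(Du(x))_i\,w_i\Big)(x).
\]
The map $g\mapsto(Du(x),Q(u))$ is continuous, linear, and onto $\R^n\times\cT(x)$. The pairs $(Du_i(x),Q(u_i))$, $1\le i\le n+3$, therefore have a joint Lebesgue density. In particular, condition (i) of Definition \ref{def:adm} holds at $x$ almost surely. Moreover
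\[
D^2v_k(x)=Q(u_{n+k})-\sum_{i\le n}c_{ki}Q(u_i),\qquad k=1,2,3,
\]
and the $c_{ki}$ depend only on the gradients. Conditionally on all the gradients and on $Q(u_1),\dots,Q(u_n)$, this triple has a density on $\cT(x)^3$. By Lemma \ref{lem:three}, condition (ii) holds at $x$ almost surely. By Fubini's theorem, almost surely both conditions hold at almost every $x$. The tuple is then admissible, and Proposition \ref{prop:unique} applies.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:stab}]
By the compactness theorem for H-convergence \cite{MT}, every subsequence of $(\gamma_k)$ has a further subsequence that H-converges to some $\gamma'\in\Sigma(X)$. The solutions and their currents converge weakly to those of $\gamma'$. By the div-curl lemma, the power densities converge in $\mathcal D'(X)$ to $H'_{ij}$. Hence $H'_{ij}=H_{ij}$, and $\gamma'=\gamma$ by Proposition \ref{prop:unique}. Under either additional bound, $(\gamma_k)$ is relatively compact in $L^1(X)$, and any $L^1$ limit is also the H-limit.
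\end{proof}

\appendix

\section{Linear algebra}

\begin{lemma}\label{lem:gauss}
Let $\alpha,f\in\C^n$. Suppose that $\operatorname{Re}\alpha$ and $\operatorname{Im}\alpha$ are linearly independent, and put $t=\operatorname{Re}(\bar\alpha\cdot f)/|\alpha|^2$. There is a real symmetric matrix $A'$ such that $(t\Id+iA')\alpha=f$. It can be chosen to depend continuously on $(\alpha,f)$.
\end{lemma}

\begin{proof}
Write $\alpha=\alpha_1+i\alpha_2$ and $f=f_1+if_2$. The equations are $A'\alpha_1=f_2-t\alpha_2$ and $A'\alpha_2=t\alpha_1-f_1$. They have a symmetric solution exactly when $\alpha_2\cdot(f_2-t\alpha_2)=\alpha_1\cdot(t\alpha_1-f_1)$, and this is the definition of $t$. The solution is unique, and continuous in the data, if its block on $\{\alpha_1,\alpha_2\}^\perp$ is required to vanish.
\end{proof}

\begin{lemma}\label{lem:three}
Let $n\ge3$. For almost every $(Q_1,Q_2,Q_3)\in\cT(x)^3$, the only matrices $T$ for which all the $TQ_k$ are symmetric are the multiples of $\Id$.
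\end{lemma}

\begin{proof}
With $S=\gamma(x)^{1/2}$, the substitutions $Q\mapsto SQS$ and $T\mapsto STS^{-1}$ reduce the claim to $\gamma(x)=\Id$. The claim says that the linear map $T\mapsto(TQ_k-Q_kT^T)_k$ has its largest possible rank, $n^2-1$. Its minors are polynomials in the $Q_k$, so one example suffices.

Take traceless matrices $Q_1=\operatorname{diag}(q_i)$ and $Q_2=\operatorname{diag}(q_i')$ with $q_iq_j'\ne q_jq_i'$ for all $i\ne j$. They exist because, for $n\ge3$, none of these polynomials vanishes identically on traceless pairs. Symmetry of $TQ_1$ and $TQ_2$ gives $T_{ij}q_j=T_{ji}q_i$ and $T_{ij}q_j'=T_{ji}q_i'$, so $T$ is diagonal. Let $Q_3$ have zeros on the diagonal and ones elsewhere. Symmetry of $TQ_3$ then gives $T_{ii}=T_{jj}$.
\end{proof}

\section{Proof of the Carleman estimate \eqref{eq:carleman}}\label{app:carleman}

This estimate is classical; see \cite[Chapter VIII]{Hormander}. We recall the computation to show that Lipschitz coefficients suffice. We may assume that $w$ is real. Put $k=|\nabla\varphi|$ and $a_0=a\bfe\cdot\bfe$. On $2B$ we have $\nabla\varphi=k\bfe$ and $\nabla k=\lambda k\bfe$. Then $P^*=L_1+L_2+O(h)$, where the error is a multiplication operator and
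\[
L_1=-h^2\nabla\cdot a\nabla-k^2a_0,\qquad L_2=2hk\,a\bfe\cdot\nabla .
\]
Let $\mathcal E=a\,h\nabla w\cdot h\nabla w$. Integration by parts gives
\[
(L_1w,L_2w)=h\int\Big(2\lambda k(a\bfe\cdot h\nabla w)^2-\lambda ka_0\mathcal E+3\lambda k^3a_0^2w^2+O(k\mathcal E+k^3w^2)\Big),
\]
with a constant that depends only on the ellipticity and the Lipschitz norm of $a$. For the Lipschitz function $f=2\lambda ka_0$, we also have
\[
(L_1w+L_2w,hfw)=h\int\big(2\lambda ka_0\mathcal E-2\lambda k^3a_0^2w^2\big)+O(h^2)\|w\|_1^2 .
\]
Add the two identities. For $\lambda$ large and then $h$ small,
\[
(L_1w+L_2w,\,L_2w+hfw)\ge\|L_2w\|^2+ch\|w\|_1^2 .
\]
By the Cauchy--Schwarz inequality, $h\|w\|_1^2\lesssim\|L_1w+L_2w\|^2$. Absorbing the $O(h)$ error proves \eqref{eq:carleman}. \qed

\end{document}
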